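\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks=true,urlcolor=black,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Len}{\mathfrak{L}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Ind}{Ind}
\begin{document}

\title{A Short Proof of the Viscosity Min-Max Theorem for Closed Geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
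\maketitle

\begin{abstract}
We give a short proof of the theorem of Michelat and Rivière that min-max critical points of the length, penalised by a vanishing multiple of the bending energy, converge to a closed geodesic, with lower semi-continuity of the index. One elementary lemma yields both the Palais-Smale condition and the strong convergence as the viscosity vanishes. We need no fourth order Euler-Lagrange equation, no conservation law and no formula for the second variation. We also construct an admissible family of immersed curves on every closed manifold.
\end{abstract}

\tableofcontents
\parskip 1ex

\section{Introduction}

\subsection{General Framework}

The viscosity method looks for a min-max critical point of a functional $f$ that lacks compactness. One first solves the min-max problem for $f+\sigma^2 b$, where $b\geq 0$ is a more coercive term, and then lets $\sigma$ tend to $0$. Struwe's monotonicity trick \cite{Str} selects solutions for which $\sigma^2 b$ tends to $0$. The delicate point is to show that they converge strongly, since the bounds provided by $b$ are lost in the limit.

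Michelat and Rivière \cite{MR15} carried out this programme for the length of closed curves. They showed that $\varepsilon$-regularity fails there, and obtained strong convergence from a quasi-conservation law. The purpose of this article is to show that one test vector field is enough, and to give a complete proof of their theorem on that basis.

\subsection{Construction of Closed Geodesics}

Min-max constructions of closed geodesics go back to Birkhoff \cite{Bir} and to Lyusternik and Fet \cite{LF}. The viscous version is set up as follows. Let $M^m$ be a compact connected manifold without boundary, $m\geq1$, with a Riemannian metric $g$ of class $C^\nu$, $\nu\geq 3$. Let $S^1=\R/\Z$, and let $X$ be the open set of immersions in the Hilbert manifold $\W^{2,2}(S^1,M)$. For $u\in X$ with geodesic curvature $\kappa(u)$, put
\[
\Len(u)=\int_{S^1}|\dot u|_g\,dt,\qquad B(u)=\int_{S^1}\kappa^2(u)|\dot u|_g\,dt,\qquad E_\sigma=\Len+\sigma^2B .
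\]
The index $\Ind(u)$ of a critical point of $E_\sigma$, $\sigma\geq0$, is the supremum of the dimensions of the subspaces of $T_uX$ on which $D^2E_\sigma(u)$ is negative definite. (Remark \ref{semi} covers the semi-definite convention.)

\begin{defi}[\cite{MR15}]\label{adm}
A non-empty family $\A$ of subsets of $\W^{2,2}(S^1,M)$ is \emph{admissible} if
\begin{itemize}
\itemsep0em
\item[1)] each $A\in\A$ consists of immersions and constant curves;
\item[2)] $\varphi(A)\in\A$ whenever $A\in\A$ and $\varphi$ is a homeomorphism of $X$ isotopic to the identity (constant curves are left fixed);
\item[3)] for some $d\geq1$, each $A\in\A$ is a continuous image of $[0,1]^d$.
\end{itemize}
Its width is $\beta(0)=\inf_{A\in\A}\sup_A\Len$. If $\beta(0)>0$, we set, for $\sigma>0$,
\[
A_0=A\cap\{\Len\geq\beta(0)/2\},\qquad \beta(\sigma)=\inf_{A\in\A}\,\sup_{A_0}E_\sigma .
\]
\end{defi}

The following result contains Theorem 1.1 of \cite{MR15}.

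\begin{theorem}\label{main}
There is an admissible family with $\beta(0)>0$. For every such family, $\beta$ is finite, and there are positive numbers $\sigma_n\to0$ and critical points $u_n$ of $E_{\sigma_n}$ such that
\[
E_{\sigma_n}(u_n)=\beta(\sigma_n),\qquad \sigma_n^2B(u_n)\leq\frac1{\log\frac1{\sigma_n}},
\]
and
\[
u_n\to u\ \text{ in }\Lp^\infty\text{ and in }\W^{1,2},\qquad \dot u_n\to\dot u\ \text{ almost everywhere},
\]
where $u$ is a closed geodesic of class $C^\nu$ and of length $\beta(0)$. Moreover,
\[
\Ind(u)\leq\liminf_{n\to\infty}\Ind(u_n).
\]
\end{theorem}

\begin{proof}
Theorem \ref{family} gives the family and Theorem \ref{minmax} gives the critical points. Theorems \ref{limit} and \ref{index} give the remaining assertions along a subsequence.
\end{proof}

The proof in \cite{MR15} computes the first and second variations of $E_\sigma$ in terms of the curvature tensor and its derivative. From the fourth order Euler-Lagrange equation it derives the regularity of $u_n$ and the almost conservation of $\dot u_n-\sigma_n^2(2D_t^2\dot u_n+3\kappa^2\dot u_n)$, and it concludes by compensated compactness. For the index, it estimates the Hessian term by term.

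None of these steps is needed here. We test the criticality of $u_n$ against the tangential part of $u_n-w$, where $w$ is a fixed smooth curve. This field may be unbounded in $\W^{2,2}$, but its second derivative is only as large as $\ddot u_n$. Since $B$ is quadratic in $\ddot u_n$, the viscous term is $O(\sigma_n^2(1+B(u_n)))$ and disappears. Letting $w$ approach the weak limit then shows that no energy is lost. The same count of powers of $\ddot u_n$ gives the geodesic equation and the index inequality together.

The admissible family calls for a separate argument. In \cite[Section 8]{MR15} it is built from the images of circles under an essential map $S^k\to M$, and these curves need not be immersed. The abstract of the published version \cite{MR16} asserts existence for surfaces, and a reduction to a topological condition in general. Section \ref{secfamily} requires no condition on $M$.

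Several ingredients are borrowed. The overall scheme and the test field in Section \ref{secps} come from \cite{MR15}, and the Palais-Smale condition for the bending energy goes back to Langer and Singer \cite{LS}. Section \ref{secminmax} is Struwe's trick, with the deformation performed for a single functional, as in Jeanjean \cite{Jea}. Lemma \ref{flow} is a simple case of the completeness arguments for invariant Sobolev metrics \cite{Bru,BMM}, and such metrics were applied to this energy in \cite{RivL,OS}. Rivière \cite{Riv17,Riv18} uses, for surfaces, the fact that the viscous term is negligible along fixed ambient variations. Comparing with a fixed $w$ that is afterwards sent to the weak limit is in the spirit of Minty's method \cite{Min}. Adding small loops to make curves immersed is classical, see \cite{Sma}.

\section{Analytic and Geometric Preliminaries}

Embed $M$ smoothly, not necessarily isometrically, in some $\R^q$ with Euclidean norm $|\cdot|$. Let $\Pi$ be the nearest point projection from a tubular neighbourhood onto $M$. For $x\in M$, $P_x=D\Pi(x)$ is the orthogonal projection onto $T_xM$. Extend $g_x$ to a scalar product on $\R^q$, with norm $|\cdot|_x$, by
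\[
\scal yz_x=g_x(P_xy,P_xz)+(y-P_xy)\cdot(z-P_xz).
\]
The covariant acceleration of a curve in $M$ has the form $D_t\dot u=\ddot u+\Gamma_u(\dot u)$, where $\Gamma_x:\R^q\to\R^q$ is a quadratic map of class $C^{\nu-1}$ in $x$. We extend $\scal\cdot\cdot_x$ and $\Gamma_x$ to points $x$ near $M$ by composing with $\Pi$. Then
\begin{equation}\label{F}
B(u)=\int_{S^1}F(u,\dot u,\ddot u)\,dt,\qquad
F(x,y,z)=\frac{|z+\Gamma_x(y)|_x^2}{|y|_x^{3}}-\frac{\scal{z+\Gamma_x(y)}{y}_x^2}{|y|_x^{5}} .
\end{equation}
Thus \emph{$F$ is a polynomial of degree two in $z$, whose coefficients are $C^2$ functions of $(x,y)$ for $y\neq0$}. Since $u\mapsto(u,\dot u,\ddot u)$ is a bounded linear map from $\W^{2,2}$ to $C^0\times C^0\times\Lp^2$, both $\Len$ and $B$ are of class $C^2$ on $X$.

If $u$ has constant speed $|\dot u|_u=\ell$, then $\Len(u)=\ell$ and $\scal{D_t\dot u}{\dot u}_u=0$. Hence $B(u)=\ell^{-3}\int|D_t\dot u|_u^2\,dt$ and
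\begin{equation}\label{coercive}
\int_{S^1}|\ddot u|^2\,dt\leq C(1+B(u)).
\end{equation}
In all estimates for curves of constant speed, the constants are uniform for $\ell$ in a compact subset of $(0,\infty)$.

The space $T_uX$ consists of the $\W^{2,2}$ vector fields $v$ tangent to $M$ along $u$. Put $\lambda=|\dot u|_u/\Len(u)$, write $v'=\dot v/\lambda$, and define
\[
\|v\|_u^2=\int_{S^1}\left(|v|^2+|v'|^2+|v''|^2\right)\lambda\,dt .
\]
As $u\mapsto\lambda$ is a $C^1$ map into the algebra $\W^{1,2}(S^1)$, this is a $C^1$ Riemannian metric on $X$, and $\grad E_\sigma$ is a $C^1$ vector field. If $\psi(t)=\int_0^t\lambda$, then $u\circ\psi^{-1}$ has constant speed and $\|v\|_u=\|v\circ\psi^{-1}\|_{\W^{2,2}}$. Composition with $\psi^{-1}$ is a bounded linear automorphism of $\W^{2,2}(S^1,\R^q)$ that preserves $X$, $\Len$ and $B$. So reparametrising $u$ with constant speed does not change $\|\grad E_\sigma(u)\|_u$.

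\begin{lemma}\label{flow}
Let $a>0$, and let $Y$ be a $C^1$ vector field on $X$ with $\|Y\|\leq1$ and $Y=0$ on $\{\Len\leq a\}$. Then its flow $\varphi_s$ exists for all $s\in\R$, and
\[
\left|\partial_s\log\Len(\varphi_s(u))\right|\leq C\,\|Y(\varphi_s(u))\|,\qquad C=C(M,g,a).
\]
\end{lemma}

\begin{proof}
Let $u=u(s)$ be a non-constant trajectory, so that $\Len(u)>a$, and let $v=\partial_su$. The Sobolev inequality for $v\circ\psi^{-1}$ gives $|v|+|v'|\leq C\|v\|_u$. Therefore
\[
\big|\partial_s|\dot u|_u\big|\leq C\left(\lambda|v'|+|v|\,|\dot u|_u\right)\leq C\|v\|_u\,|\dot u|_u ,
\]
and integration over $S^1$ gives the stated inequality. It also follows that, for bounded $s$, $|\dot u|_u$ and $\lambda$ stay between two positive constants. Then $|\dot\lambda|\leq C(1+|\ddot u|)$, and the identities $\dot v=\lambda v'$, $\ddot v=\lambda^2v''+\dot\lambda v'$ give $\|\partial_su\|_{\W^{2,2}}\leq C(1+\|u\|_{\W^{2,2}})$. By Gronwall's lemma, $u(s)$ would converge in $\W^{2,2}$ at a finite end of its interval of existence. The limit would be an immersion, so there is no such end.
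\end{proof}

\section{First Variation of Energy}

We only need the leading terms of the first variation.

\begin{lemma}\label{first}
If $u\in X$ has constant speed $\ell$ and $\xi\in\W^{2,2}(S^1,\R^q)$, then
\begin{align}
\Big|D\Len(u)\cdot P_u\xi-\frac1\ell\int_{S^1}\scal{\dot u}{\dot\xi}_u\,dt\Big|&\leq C\|\xi\|_{\Lp^\infty},\label{dL}\\
\Big|DB(u)\cdot P_u\xi-\frac2{\ell^3}\int_{S^1}\scal{D_t\dot u}{\ddot\xi}_u\,dt\Big|&\leq C(1+B(u))\|\xi\|_{C^1}.\label{dB}
\end{align}
\end{lemma}

\begin{proof}
By the product rule, $v=P_u\xi$ satisfies
\begin{equation}\label{product}
|v|+|\dot v-P_u\dot\xi|\leq C|\xi|,\qquad |\ddot v-P_u\ddot\xi|\leq C(1+|\ddot u|)(|\xi|+|\dot\xi|).
\end{equation}
We have $D\Len(u)\cdot v=\ell^{-1}\int\scal{\dot u}{\dot v}_u\,dt+O(\|v\|_{\Lp^\infty})$, and $\scal y{P_xz}_x=\scal yz_x$ for $y\in T_xM$. This gives \eqref{dL}. Next,
\[
DB(u)\cdot v=\int_{S^1}\left(\partial_xF\cdot v+\partial_yF\cdot\dot v+\partial_zF\cdot\ddot v\right)dt,\qquad |\partial_xF|+|\partial_yF|\leq C(1+|\ddot u|^2).
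\]
Since $\scal{D_t\dot u}{\dot u}_u=0$, formula \eqref{F} gives $\partial_zF=2\ell^{-3}\scal{D_t\dot u}{\cdot\,}_u$. As $D_t\dot u$ is tangent to $M$, \eqref{dB} follows from \eqref{product} and \eqref{coercive}.
\end{proof}

\section{Palais-Smale Condition}\label{secps}

\begin{theorem}\label{ps}
Let $\sigma>0$, and let $u_n\in X$ have constant speed, with
\[
\inf_n\Len(u_n)>0,\qquad\sup_nE_\sigma(u_n)<\infty,\qquad\|\grad E_\sigma(u_n)\|\to0 .
\]
Then a subsequence converges in $X$.
\end{theorem}

\begin{proof}
By \eqref{coercive}, a subsequence converges weakly in $\W^{2,2}$ and strongly in $C^1$ to a curve $u$, which is an immersion. Let $\xi_n=u_n-u$. The fields $P_{u_n}\xi_n$ are bounded in $\W^{2,2}$ by \eqref{product}, so $DE_\sigma(u_n)\cdot P_{u_n}\xi_n\to0$. As $\|\xi_n\|_{C^1}\to0$, Lemma \ref{first} gives
\[
\int_{S^1}\scal{D_t\dot u_n}{\ddot\xi_n}_{u_n}dt=\int_{S^1}|\ddot\xi_n|_{u_n}^2\,dt+\int_{S^1}\scal{\ddot u+\Gamma_{u_n}(\dot u_n)}{\ddot\xi_n}_{u_n}dt\longrightarrow0 .
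\]
The last integral pairs a strongly convergent sequence in $\Lp^2$ with $\ddot\xi_n\rightharpoonup0$, so it tends to $0$. Hence $\ddot\xi_n\to0$ in $\Lp^2$.
\end{proof}

\section{Min-Max Construction of Critical Points}\label{secminmax}

\begin{theorem}\label{minmax}
Let $\A$ be admissible, with $\beta(0)>0$. Then $\beta$ is finite, and there are positive numbers $\sigma_n\to0$ and critical points $u_n$ of $E_{\sigma_n}$, of constant speed, such that
\[
E_{\sigma_n}(u_n)=\beta(\sigma_n),\qquad\sigma_n^2B(u_n)\leq\frac1{\log\frac1{\sigma_n}},\qquad\Len(u_n)\to\beta(0).
\]
\end{theorem}

\begin{proof}
\textbf{Step 1}: choice of $\sigma$.

Each $A_0$ is a non-empty compact subset of $X$, and
\[
\beta(0)\leq\beta(\sigma)\leq\max_A\Len+\sigma^2\max_{A_0}B .
\]
So $\beta$ is finite and $\beta(\sigma)\to\beta(0)$ as $\sigma\to0$. Being non-decreasing, $\beta$ is differentiable almost everywhere, and $\beta'$ is integrable near $0$. The function $1/(\sigma\log\frac1\sigma)$ is not. Hence there are arbitrarily small $\sigma>0$ such that
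\[
\beta'(\sigma)<\frac{2\theta}\sigma,\qquad\text{where}\quad\theta=\frac1{\log\frac1\sigma}\in\Big(0,\frac{\beta(0)}4\Big].
\]
Fix such a $\sigma$, and put $c=\beta(\sigma)$ and $K=\theta/\sigma^2$. It suffices to find a critical point of $E_\sigma$ of constant speed with $E_\sigma=c$ and $\Len\geq c-\theta$. Since $\beta'(\sigma)<2\sigma K$, for every small $\delta>0$ we have $\beta(\sqrt{\sigma^2+\delta})<c+K\delta$. Thus some $A\in\A$ satisfies
\begin{equation}\label{good}
E_\sigma+\delta B\leq c+K\delta\quad\text{on }A_0 .
\end{equation}

\textbf{Step 2}: deformation.

Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,\beta(0)/2]$ and to $1$ on $[2\beta(0)/3,\infty)$. Lemma \ref{flow} applies to
\[
Y=-\chi(\Len)\frac{\grad E_\sigma}{\sqrt{1+\|\grad E_\sigma\|^2}},\qquad\text{for which}\quad DE_\sigma\cdot Y\leq-\|Y\|^2 .
\]
So $\varphi_1(A)\in\A$, and $\varphi_1(A)_0\subset\varphi_1(A_0)$ because the flow fixes the curves of $A\setminus A_0$. By the definition of $c$, some $u\in A_0$ has $E_\sigma(\varphi_1(u))\geq c$. With \eqref{good}, we get
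\[
\int_0^1\|Y(\varphi_s(u))\|^2\,ds\leq E_\sigma(u)-c\leq\delta\,(K-B(u))\leq K\delta .
\]
In particular $B(u)\leq K$, so $\Len(u)=E_\sigma(u)-\sigma^2B(u)\geq c-\theta$. Choose $s\in[0,1]$ such that $w_\delta=\varphi_s(u)$ satisfies $\|Y(w_\delta)\|^2\leq K\delta$. Since $E_\sigma$ does not increase along the flow, and by Lemma \ref{flow} and the Cauchy-Schwarz inequality,
\[
c\leq E_\sigma(w_\delta)\leq c+K\delta,\qquad\Len(w_\delta)\geq(c-\theta)\,e^{-C\sqrt{K\delta}} .
\]
As $c-\theta\geq3\beta(0)/4$, we have $\chi(\Len(w_\delta))=1$ for small $\delta$. Hence $\|\grad E_\sigma(w_\delta)\|\to0$ as $\delta\to0$. We reparametrise $w_\delta$ with constant speed, and Theorem \ref{ps} gives the required critical point.
\end{proof}

\section{Limiting Procedure}

\begin{theorem}\label{limit}
Let $\sigma_n\to0$, and let $u_n$ be critical points of $E_{\sigma_n}$, of constant speed, such that $\Len(u_n)\to\ell\in(0,\infty)$ and $\sigma_n^2B(u_n)\to0$. Then, along a subsequence, $u_n\to u$ in $\Lp^\infty$ and in $\W^{1,2}$, and $\dot u_n\to\dot u$ almost everywhere, where $u$ is a closed $C^\nu$ geodesic of length $\ell$. Moreover, for all $\xi\in\W^{2,2}(S^1,\R^q)$ and $j=1,2$,
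\begin{equation}\label{jets}
\frac{d^j}{ds^j}\Big|_{s=0}E_{\sigma_n}\big(\Pi(u_n+s\xi)\big)\longrightarrow\frac{d^j}{ds^j}\Big|_{s=0}\Len\big(\Pi(u+s\xi)\big).
\end{equation}
\end{theorem}

\begin{proof}
\textbf{Step 1}: strong convergence.

The $u_n$ are uniformly Lipschitz, so a subsequence converges uniformly, and weakly in $\W^{1,2}$, to a Lipschitz curve $u$. Fix $w\in C^\infty(S^1,\R^q)$ and let $v_n=P_{u_n}(u_n-w)$. By criticality, \eqref{dB} and \eqref{coercive},
\[
|D\Len(u_n)\cdot v_n|=\sigma_n^2\,|DB(u_n)\cdot v_n|\leq C_w\,\sigma_n^2\,(1+B(u_n))\longrightarrow0 .
\]
Passing to the limit in \eqref{dL}, with $\xi=u_n-w$, we obtain
\[
\Big|\ell^2-\int_{S^1}\scal{\dot u}{\dot w}_u\,dt\Big|\leq C\|u-w\|_{\Lp^\infty},
\]
where $C$ does not depend on $w$. Letting $w\to u$ in $\W^{1,2}$ gives
\[
\int_{S^1}|\dot u|_u^2\,dt=\ell^2=\lim_{n\to\infty}\int_{S^1}|\dot u_n|_u^2\,dt .
\]
Weak convergence and convergence of the norms imply that $\dot u_n\to\dot u$ in $\Lp^2$, and almost everywhere along a further subsequence. In particular $|\dot u|_u=\ell$ almost everywhere.

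\textbf{Step 2}: convergence of the variations.

Let $\gamma=\Pi(u_n+s\xi)$. At $s=0$ and for $0\leq j\leq2$, the chain rule gives
\[
|\partial_s^j\gamma|+|\partial_s^j\dot\gamma|\leq C_\xi,\qquad|\partial_s^j\ddot\gamma|\leq C_\xi(1+|\ddot u_n|+|\ddot\xi|).
\]
Since $F$ has degree two in $z$, it follows that $|\partial_s^jF(\gamma,\dot\gamma,\ddot\gamma)|\leq C_\xi(1+|\ddot u_n|+|\ddot\xi|)^2$. By \eqref{coercive}, at $s=0$,
\[
\sigma_n^2\,|\partial_s^jB(\gamma)|\leq C_\xi\,\sigma_n^2\,(1+B(u_n))\longrightarrow0 .
\]
On the other hand, $\partial_s^j|\dot\gamma|_\gamma$ at $s=0$ is a fixed function of $(u_n,\dot u_n,\xi,\dot\xi)$, continuous where the second argument is non-zero. These arguments stay in a compact subset of that region and converge almost everywhere. Dominated convergence proves \eqref{jets}.

\textbf{Step 3}: the limit is a geodesic.

For $j=1$, the left-hand side of \eqref{jets} is zero. As $u$ has constant speed, the right-hand side is $1/(2\ell)$ times the first variation of $\int|\dot u|_u^2\,dt$ in the direction $P_u\xi$. Such directions are dense among the $\W^{1,2}$ tangent fields along $u$. So, in local coordinates, $u$ is a weak solution of the geodesic equation
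\[
\frac d{dt}\big(g_{ab}(u)\dot u^b\big)=\frac12\,\partial_ag_{bc}(u)\,\dot u^b\dot u^c .
\]
The right-hand side is bounded, so $\dot u$ is Lipschitz. The equation then holds classically, and $u$ is of class $C^\nu$.
\end{proof}

\section{Admissible Family Construction}\label{secfamily}

We use two classical facts from homotopy theory.
\begin{itemize}
\itemsep0em
\item[(a)] If $M$ is simply connected, $H^*(M;\Q)$ is the cohomology algebra of a differential algebra which is free as a graded commutative algebra, with $\dim\pi_k(M)\otimes\Q$ generators in degree $k$ (Sullivan's minimal model, \cite[Theorem 15.11]{FHT}).
\item[(b)] The groups $\pi_{2j}(SO(m))$, $j\geq1$, are finite \cite{Ser}.
\end{itemize}

\begin{theorem}\label{family}
There is an admissible family $\A$, made of subsets of $X$, with $\beta(0)>0$.
\end{theorem}

\begin{proof}
Choose $r>0$ so small that the homotopy
\begin{equation}\label{shrink}
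\Pi\big((1-s)u(t)+s\,u(0)\big),\qquad0\leq s\leq1,
\end{equation}
is defined for every loop $u$ of length less than $r$. If $M$ is not simply connected, it contains a non-contractible immersed loop (by general position if $m\geq2$, and trivially if $m=1$). The singletons formed by such loops are an admissible family, and $\beta(0)\geq r$. From now on $M$ is simply connected, so $m\geq2$.

\textbf{Step 1}: an essential sphere along which $TM$ is trivial.

There is an odd $k\geq3$ with $\pi_k(M)\otimes\Q\neq0$. Otherwise the algebra in (a) would lie in even degrees, its differential would vanish, and $H^*(M;\Q)$ would be a polynomial algebra. This is impossible, since the orientation class is non-zero and has square zero.

The oriented frame bundle $\mathrm{Fr}$ of $M$ gives an exact sequence $\pi_k(\mathrm{Fr})\to\pi_k(M)\to\pi_{k-1}(SO(m))$. By (b), the second map has a non-zero kernel. Hence some essential map $f:S^k\to M$ lifts to $\mathrm{Fr}$, and $f^*TM$ is trivial.

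Let $h:S^{k-1}\times S^1\to M$ be the composition of $f$ with the quotient map onto $S^{k-1}\wedge S^1=S^k$. Taking $f$ smooth and constant near the base point, we may assume that $h$ is smooth. We also regard $h$ as a map from $S^{k-1}$ to the space $\Lambda M$ of continuous free loops. As such it is not null-homotopic. Indeed, the fibration $\Lambda M\to M$, $u\mapsto u(0)$, has the constant loops as a section, so its fibre $\Omega M$ gives an injection $\pi_k(M)=\pi_{k-1}(\Omega M)\to\pi_{k-1}(\Lambda M)$.

\textbf{Step 2}: the family.

Let $\A$ consist of the images of all continuous maps $H:S^{k-1}\to X$ that are homotopic to $h$ in $\Lambda M$. To see that one exists, take smooth sections $e_1,e_2$ of $h^*TM$, orthonormal in $\R^q$, and a large integer $N$. Put
\begin{equation}\label{loops}
H(z)(t)=\Pi\Big(h(z,t)+\frac1N\big(\cos(2\pi N^2t)\,e_1(z,t)+\sin(2\pi N^2t)\,e_2(z,t)\big)\Big).
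\end{equation}
These curves have Euclidean speed $2\pi N+O(1)$, uniformly in $(z,t)$, so they are immersed. Decreasing the amplitude $1/N$ to $0$ gives a homotopy to $h$.

The conditions of Definition \ref{adm} hold, because an isotopy of $X$ does not change the homotopy class of $H$, and $S^{k-1}$ is a continuous image of $[0,1]^{k-1}$. Finally, suppose that all curves $H(z)$ of some member of $\A$ were shorter than $r$. By \eqref{shrink}, $H$ would be homotopic to the family of constant loops $z\mapsto H(z)(0)$. This family is homotopic to $z\mapsto h(z,0)$, which is constant, contradicting Step 1. Therefore $\beta(0)\geq r$.
\end{proof}

\begin{rem}
Facts (a) and (b) serve only to meet condition 2) to the letter. Section \ref{secminmax} uses invariance only under flows that fix all short curves, and for that weaker condition any essential $f:S^k\to M$, $k\geq2$, will do. Write $f$ as a smooth map $h$ on $D^{k-1}\times S^1$, constant near $(\partial D^{k-1}\times S^1)\cup(D^{k-1}\times\{0\})$. Then $h^*TM$ is trivial, as the domain deformation retracts onto a circle on which $h$ is constant. With amplitude $(1-|z|^2)/N$, formula \eqref{loops} gives speed $(1-|z|^2)(2\pi N+O(1))$. So the curves are immersed for $|z|<1$ and constant for $|z|=1$, and one takes homotopies relative to the boundary.
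\end{rem}

\section{Lower Semi-Continuity of the Index}

\begin{theorem}\label{index}
Along the subsequence of Theorem \ref{limit}, $\displaystyle\Ind(u)\leq\liminf_{n\to\infty}\Ind(u_n)$.
\end{theorem}

\begin{proof}
Let $V\subset T_uX$ be a finite-dimensional subspace on which $D^2\Len(u)$ is negative definite. For $\xi\in V$, the path $s\mapsto\Pi(u_n+s\xi)$ passes through the critical point $u_n$ with velocity $P_{u_n}\xi$. So \eqref{jets} with $j=2$ reads
\[
Q_n(\xi):=D^2E_{\sigma_n}(u_n)[P_{u_n}\xi,P_{u_n}\xi]\longrightarrow D^2\Len(u)[\xi,\xi].
\]
Quadratic forms that converge pointwise on $V$ converge uniformly on its unit sphere. Hence $Q_n$ is negative definite for large $n$. This forces $\xi\mapsto P_{u_n}\xi$ to be injective on $V$, and gives $\Ind(u_n)\geq\dim V$.
\end{proof}

\begin{rem}\label{semi}
The definition of the index in \cite{MR15} is worded with negative \emph{semi}-definite subspaces, although the proof there uses strict negativity. With that wording the inequality also holds, because $\Ind(u_n)=\infty$. Indeed, let $u$ be a critical point of $E_\sigma$, $\sigma>0$, of constant speed. By the proof of Lemma \ref{first}, there are $a_0,a_1$ with $|a_0|+|a_1|\leq C(1+|\ddot u|^2)$ such that
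\[
\int_{S^1}\left(\scal{D_t\dot u}{\ddot\xi}_u+a_1\cdot\dot\xi+a_0\cdot\xi\right)dt=0\qquad\text{for all }\xi\in C^\infty(S^1,\R^q).
\]
This gives first $\ddot u\in\W^{1,1}\subset\Lp^\infty$, and then $\ddot u\in\W^{1,\infty}$. For each $\eta\in C^\infty(S^1)$, the critical points $t\mapsto u(t+s\eta(t))$ therefore form a differentiable path in $X$. So the kernel of $D^2E_\sigma(u)$ contains all the fields $\eta\dot u$.
\end{rem}

\begin{thebibliography}{Riv18}
\itemsep0em

\bibitem[BMM]{BMM} M. Bauer, C. Maor and P. W. Michor. Sobolev metrics on spaces of manifold valued curves. arXiv:2007.13315.

\bibitem[Bir]{Bir} G. D. Birkhoff. Dynamical systems with two degrees of freedom. \emph{Trans. Amer. Math. Soc.} 18 (1917), 199--300.

\bibitem[Bru]{Bru} M. Bruveris. Completeness properties of Sobolev metrics on the space of curves. arXiv:1407.0601.

\bibitem[FHT]{FHT} Y. Félix, S. Halperin and J.-C. Thomas. \emph{Rational Homotopy Theory}. Graduate Texts in Mathematics 205, Springer, 2001.

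\bibitem[Jea]{Jea} L. Jeanjean. On the existence of bounded Palais-Smale sequences and application to a Landesman-Lazer-type problem set on $\R^N$. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 129 (1999), 787--809.

\bibitem[LS]{LS} J. Langer and D. A. Singer. Curve-straightening in Riemannian manifolds. \emph{Ann. Global Anal. Geom.} 5 (1987), 133--150.

\bibitem[LF]{LF} L. A. Lyusternik and A. I. Fet. Variational problems on closed manifolds. \emph{Dokl. Akad. Nauk SSSR} 81 (1951), 17--18.

\bibitem[MR15]{MR15} A. Michelat and T. Rivière. A viscosity method for the min-max construction of closed geodesics. Preprint, arXiv:1511.04545, November 2015.

\bibitem[MR16]{MR16} A. Michelat and T. Rivière. A viscosity method for the min-max construction of closed geodesics. \emph{ESAIM Control Optim. Calc. Var.} 22 (2016), 1282--1324.

\bibitem[Min]{Min} G. J. Minty. Monotone (nonlinear) operators in Hilbert space. \emph{Duke Math. J.} 29 (1962), 341--346.

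\bibitem[OS]{OS} S. Okabe and P. Schrader. Convergence of Sobolev gradient trajectories to elastica. arXiv:2107.06504.

\bibitem[Riv17]{Riv17} T. Rivière. A viscosity method in the min-max theory of minimal surfaces. \emph{Publ. Math. IHÉS} 126 (2017), 177--246.

\bibitem[Riv18]{Riv18} T. Rivière. Lower semi-continuity of the index in the viscosity method for minimal surfaces. arXiv:1808.00426.

\bibitem[RivL]{RivL} T. Rivière. Minmax methods for geodesics and minimal surfaces, Lecture 3. Lecture slides, University of Notre Dame.

\bibitem[Ser]{Ser} J.-P. Serre. Groupes d'homotopie et classes de groupes abéliens. \emph{Ann. of Math.} 58 (1953), 258--294.

\bibitem[Sma]{Sma} S. Smale. Regular curves on Riemannian manifolds. \emph{Trans. Amer. Math. Soc.} 87 (1958), 492--512.

\bibitem[Str]{Str} M. Struwe. The existence of surfaces of constant mean curvature with free boundaries. \emph{Acta Math.} 160 (1988), 19--64.

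\end{thebibliography}

\end{document}
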